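\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CMet}{\mathbf{CMet}}
\newcommand{\nat}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\Proc}{\mathbb P}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\lol}{\multimap}
\newcommand{\imp}{\mathbin{{-}\!{\bullet}}}
\newcommand{\ts}{\vdash}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\LL}{\mathsf L}
\newcommand{\PA}{\mathsf{PA}_\omega}
\newcommand{\Val}{\mathsf{Valid}}
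\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\letIn}[2]{\kw{let}\ #1\ \kw{in}\ #2}
\newcommand{\case}[3]{\kw{case}\ #1\ \kw{of}\ [#2\mid #3]}
\newcommand{\rn}[1]{\textup{(\textsc{#1})}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\st}{st}

\title{Completeness of a Higher-Order Quantitative Logic for Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacci and M{\o}gelberg introduced a higher-order quantitative logic for probabilistic programs and proved it sound for complete $1$-bounded metric spaces. This paper determines what the logic can prove.

We show that, once quantitative forms of propositional extensionality, function extensionality and unique choice are added, a judgement is derivable if and only if classical higher-order arithmetic proves that it is valid. On a second-order fragment that allows arbitrary higher-order programs, the three axioms are not needed. We also prove a completeness theorem for the standard model itself: the distance between two closed programs of ground type is the infimum of its derivable upper bounds. The infimum need not be attained, and no effective proof system is complete for the standard model. Along the way we correct one typing rule and the treatment of negation.
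\end{abstract}

\section{Introduction}

A quantitative logic gives each formula a number that measures how far it is from being true. If equality is read as distance, such a logic can say that two probabilistic programs are close, or that a random walk converges. Bacci and M{\o}gelberg~\cite{BM} designed a higher-order logic of this kind, which we call $\LL$. Its terms form an affine $\lambda$-calculus with probability measures and Banach fixed points, and its rules include guarded recursion and induction over measures. Their main theorem is soundness: a derivation of $\Psi\ts\varphi$ yields an inequality $\den\Psi\ge\den\varphi$ in the category $\CMet$ of non-empty complete $1$-bounded metric spaces.

Soundness leaves open how strong the rules are. No rule of $\LL$ says that truth values are real numbers, or even that they are linearly ordered, and no rule mentions optimal transport. We show that the rules force all of this, and we use that fact to turn soundness into an equivalence.

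\subparagraph*{Completeness relative to arithmetic.}
The ideal converse would say that every valid judgement is derivable. This fails for $\LL$ and for every sound effective extension, already for equations between closed programs (Theorem~\ref{thm:limits}). What one can ask is that reasoning in the logic be as strong as reasoning about the model. The validity of a judgement $J$ is a sentence $\Val(J)$ of classical higher-order arithmetic $\PA$, and our main result, Theorem~\ref{thm:main}, is that
\[
 J\text{ is derivable in }\LL^+\quad\Longleftrightarrow\quad\PA\text{ proves }\Val(J).
\]
Here $\LL^+$ is $\LL$ with two extensionality axioms and unique choice. The same equivalence holds for $\LL$ itself when $J$ is second-order over the \emph{ground} types. These are built from $\nat$ and $1$ by sums, tensors, probability measures and discounted Markov processes.

\subparagraph*{Completeness for distances.}
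A distance bound $d(t,u)\le r$ is expressed by the judgement $r\,\false\ts t=u$. For such judgements we obtain a statement that does not refer to arithmetic. If $t$ and $u$ are closed programs of ground type, with subterms of any type, then
\begin{equation}\label{eq:distance}
 d(\den t,\den u)=\inf\{r\mid r\,\false\ts t=u\text{ is derivable in }\LL\}.
\end{equation}
Theorem~\ref{thm:approx} is more general: it also covers lower bounds, and Lipschitz quantification over ground types in which $\nat$ does not occur.

\subparagraph*{Recovering the model from the rules.}
We first derive excluded middle for predicates of the form $\infty\varphi$. This gives $\LL$ a complete class of two-valued general models, each of which contains a model of $\PA$. Inside such a model, the truth values turn out to be the unit interval, and equality of measures turns out to be the Kantorovich distance. A logical relation then compares the general model with the intended semantics.

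\subparagraph*{Contributions.}
Our results are the following.
\begin{itemize}
\item We characterise derivability exactly, for all judgements of $\LL^+$ and for the second-order judgements of $\LL$.
\item We prove that $\LL$ is complete for program distances in the standard model, up to an arbitrarily small error.
\item We show that the error cannot be removed, and that $\LL$ alone does not suffice for all judgements.
\end{itemize}
The system of~\cite{BM} needs two small repairs, which we explain in Remark~\ref{rem:repairs}. Throughout, $\LL$ is the repaired system.

\subparagraph*{Overview.}
Section~\ref{sec:prelim} recalls the logic and Section~\ref{sec:statements} states the theorems. Sections~\ref{sec:general}--\ref{sec:measures} construct and analyse general models. Section~\ref{sec:relation} defines the logical relation, Section~\ref{sec:complete} proves completeness, and Section~\ref{sec:limits} establishes its limits. Related work and conclusions follow in Sections~\ref{sec:related} and~\ref{sec:conclusions}.

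\section{Preliminaries on the calculus and the logic}\label{sec:prelim}

\subparagraph*{Syntax.}
Scalars $r,s$ range over $[0,\infty]$, with $0\cdot\infty=\infty\cdot0=0$. Types $A$, ground types $G$ and interpolative barycentric (IB) types $E$ are given by
\begin{align*}
A,B&::=\nat\mid1\mid\Prop\mid A\times B\mid A+B\mid A\otimes_{r,s}B\mid A\lol_rB\mid\D A\mid\Proc_{c,G}&&(0<c<1)\\
G&::=\nat\mid1\mid G+G'\mid G\otimes_{r,s}G'\mid\D G\mid\Proc_{c,G}&&(r,s<\infty)\\
E&::=\Prop\mid\D A\mid A\lol_rE\mid E\otimes_{p,q}E'&&(p+q\le1).
\end{align*}
The type $\Proc=\Proc_{c,G}$ of Markov processes comes with a constant $\kw{fld}:G\otimes_{1,c}\D\Proc\lol_1\Proc$ and a constant $\kw{ufld}$ in the other direction. We write $\bool$ for $1+1$ and $0,1$ for its elements.

A context $\Gamma$ gives each variable a type and a \emph{sensitivity}, written $x:^rA$. Contexts are added and scaled pointwise. The main typing rules are in Figure~\ref{fig:typing}, and the others are as follows. The constants $()$, $\kw{zero}$, $\true$, $\false$, $\kw{fld}$, $\kw{ufld}$ are typed in every context. The formers $\langle t,u\rangle$, $\pi_it$, $\kw{inj}_it$, $\delta t$, $\kw{succ}\,t$, $\varphi\wedge\psi$, $\varphi\vee\psi$ share their context with their arguments. The predicates $t=u$, $\varphi\bullet\psi$, $\varphi\imp\psi$ add the contexts of their arguments. The quantifiers $\forall,\exists$ bind a variable of sensitivity $\infty$. As in~\cite{BM}, terms carry enough annotations to determine the types of subterms, and typing is closed under weakening, raising sensitivities and substitution. Every type has a closed term.

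\begin{figure}[t]\small
\begin{mathpar}
\inferrule{r\ge1}{\Gamma,x:^rA,\Gamma'\ts x:A}\and
\inferrule{\Gamma,x:^rA\ts t:B}{\Gamma\ts\lambda x.t:A\lol_rB}\and
\inferrule{\Gamma\ts t:A\lol_rB\\\Gamma'\ts u:A}{\Gamma+r\Gamma'\ts t\,u:B}\and
\inferrule{\Gamma,x:^rA\ts u:C\\\Gamma,y:^rB\ts w:C\\\Gamma'\ts t:A+B\\r\ge1}{\Gamma+r\Gamma'\ts\case t{x.u}{y.w}:C}\and
\inferrule{\Gamma\ts t:A\\\Gamma'\ts u:B}{r\Gamma+s\Gamma'+\Gamma''\ts(t,u):A\otimes_{r,s}B}\and
\inferrule{\Gamma,x:^rA,y:^sB\ts t:C\\\Gamma'\ts u:A\otimes_{r,s}B}{\Gamma+\Gamma'\ts\letIn{(x,y)=u}t:C}\and
\inferrule{\Gamma\ts t:E\\\Gamma'\ts u:E\\0<p<1}{p\Gamma+(1-p)\Gamma'\ts t\oplus_pu:E}\and
\inferrule{\Gamma,x:^rA\ts t:E\\\Gamma'\ts u:\D A\\r<\infty}{\Gamma+r\Gamma'\ts\letIn{x=u}t:E}\and
\inferrule{\Gamma\ts t:A\\\Gamma',x:^1A,y:^1\nat\ts u:A\\\Gamma''\ts n:\nat}{\Gamma+\infty\Gamma'+\Gamma''\ts\kw{rec}(t,(x,y).u,n):A}\and
\inferrule{(1-p)\Gamma,x:^pA\ts t:A\\p<1}{\Gamma\ts\kw{fix}\,x.t:A}\and
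\inferrule{\Gamma\ts\varphi:\Prop}{r\Gamma+\Gamma'\ts r\varphi:\Prop}
\end{mathpar}
\caption{Typing rules.}\label{fig:typing}
\end{figure}

Judgemental equality $\equiv$ is the congruence generated by the $\beta\eta$-laws, the unfolding of $\kw{rec}$ and $\kw{fix}$, the laws making $\kw{fld}$ and $\kw{ufld}$ inverse, the associativity of $\kw{let}$, and
\begin{gather*}
\letIn{x=\delta u}t\equiv t[u/x],\qquad
\letIn{x=u\oplus_pw}t\equiv(\letIn{x=u}t)\oplus_p(\letIn{x=w}t),\\
x\oplus_px\equiv x,\qquad x\oplus_py\equiv y\oplus_{1-p}x,\qquad
(x\oplus_py)\oplus_qz\equiv x\oplus_{pq}\bigl(y\oplus_{\frac{q-pq}{1-pq}}z\bigr),\\
(f\oplus_pg)\,u\equiv f\,u\oplus_pg\,u,\qquad (x,y)\oplus_p(x',y')\equiv(x\oplus_px',\,y\oplus_py').
\end{gather*}
On $\Prop$, the term $\varphi\oplus_p\psi$ stands for $p\varphi\bullet(1-p)\psi$. We write $\neg\varphi$ for $\varphi\imp\false$.

\subparagraph*{Logic.}
A judgement has the form $\Delta\mid\Psi\ts\varphi$. Here $\Psi$ is a list of predicates and $\Delta$ is \emph{discrete}, meaning that all its sensitivities are $\infty$. We usually omit $\Delta$. The logic $\LL$ has exchange, the axioms $\Psi,\varphi\ts\varphi$ and $\Psi\ts\true$ and $\Psi,\false\ts\varphi$, the rules of linear logic for the tensor $\bullet$ and its implication $\imp$, the usual eliminations of $\wedge,\forall$ and the usual introductions of $\vee,\exists$. Rules \rn{ind$_\otimes$} and \rn{ind$_+$} prove a predicate on a tensor or a sum by proving it for pairs or for injections. The remaining rules are in Figure~\ref{fig:logic}.

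We freely use cut, weakening, substitution and replacement of judgementally equal terms. By~\cite[Section~7]{BM}, equality is provably symmetric and transitive, and
\begin{equation}\label{eq:cong}
r(u=w)\ts t[u/x]=t[w/x]\qquad\text{whenever }\Delta,x:^rA\ts t:B.
\end{equation}
We say that $x$ has \emph{finite sensitivity} in $t$ if $t$ has such a typing with $r<\infty$.

\begin{figure}[t]\small
\begin{mathpar}
\inferrule*[right=pr]{\Psi\ts\varphi}{r\Psi\ts r\varphi}\and
\inferrule*[right=dup]{\Psi,(r+s)\psi\ts\varphi}{\Psi,r\psi,s\psi\ts\varphi}\and
\inferrule*[right=der]{\Psi,\psi\ts\varphi}{\Psi,1\psi\ts\varphi}\and
\inferrule*[right=zcon]{\Psi,0\psi\ts\varphi}{\Psi\ts\varphi}\and
\inferrule*[right=inc]{\Psi,r\psi\ts\varphi\\r\le s}{\Psi,s\psi\ts\varphi}\and
\inferrule*[right=assoc$_1$]{\Psi,r(s\psi)\ts\varphi}{\Psi,(rs)\psi\ts\varphi}\and
\inferrule*[right=assoc$_2$]{\Psi,(rs)\psi\ts\varphi\\s\le1\text{ or }r\ge1}{\Psi,r(s\psi)\ts\varphi}\and
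\inferrule*[right=g-rec]{(1-p)\Psi,p\varphi\ts\varphi\\p<1}{\Psi\ts\varphi}\and
\inferrule*[right=$\neg$-e]{\Psi,\neg\varphi\ts\false}{\Psi\ts\varphi}\and
\inferrule*[right=$\wedge$-i]{\Psi\ts r\varphi\\\Psi\ts r\psi}{\Psi\ts r(\varphi\wedge\psi)}\and
\inferrule*[right=$\vee$-e]{\Psi,r\varphi\ts\chi\\\Psi,r\psi\ts\chi}{\Psi,r(\varphi\vee\psi)\ts\chi}\and
\inferrule*[right=$\forall$-i]{\Delta,x:A\mid\Psi\ts r\varphi}{\Delta\mid\Psi\ts r(\forall x.\varphi)}\and
\inferrule*[right=$\exists$-e]{\Delta,x:A\mid\Psi,r\varphi\ts\psi\\r<\infty}{\Delta\mid\Psi,r(\exists x.\varphi)\ts\psi}\and
\inferrule*[right=eq-i]{t\equiv u}{\Psi\ts t=u}\and
\inferrule*[right=eq-e]{\Delta,x:^rA\ts\varphi:\Prop\\\Psi\ts\varphi(t)\\\Psi'\ts r(t=u)}{\Psi,\Psi'\ts\varphi(u)}\and
\inferrule*[right=ind$_\nat$]{\Psi\ts\varphi(\kw{zero})\\\varphi(n)\ts\varphi(\kw{succ}\,n)}{\Psi\ts\varphi(t)}\and
\inferrule*[right=ind$_\D$]{\Psi\ts\varphi(\delta y)\\p\varphi(\mu),(1-p)\varphi(\nu)\ts\varphi(\mu\oplus_p\nu)\text{ for all }p\in(0,1)}{\Psi\ts\varphi(t)}
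\end{mathpar}
\caption{Logical rules. The rules \rn{dup} and \rn{der} apply in both directions. The variables $n,y,\mu,\nu$ are fresh, and in \rn{ind$_\D$} the argument of $\varphi$ must have finite sensitivity.}\label{fig:logic}
\end{figure}

\begin{remark}[Differences from the printed system]\label{rem:repairs}
We make two repairs to the arXiv version of~\cite{BM}.

First, that paper admits $E\otimes_{p,q}E'$ as an IB type for all $p,q\le1$, which is unsound. Let $T=\D\bool\otimes_{p,q}\D\bool$. Using $\kw{case}$ and $\kw{let}$, one obtains $f:\D\bool\lol_1T$ with $f(\delta i)\equiv(\delta i,\delta i)$ for $i=0,1$. Then $f(\delta0\oplus_{1/2}\delta1)$ is within $\half$ of both $(\delta0,\delta0)$ and $(\delta1,\delta1)$. Distances below $1$ in $T$ are untruncated weighted sums, so the triangle inequality forces $p+q\le1$. We impose this condition.

Second, negation is primitive there, and its two rules stay sound if $\neg\varphi$ is interpreted as $\true$. Hence $\varphi,\neg\varphi\ts\false$ is not derivable. Defining $\neg\varphi$ as $\varphi\imp\false$, which has the intended denotation, closes this gap.

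We have also made explicit the pointwise operation $\oplus_p$ on compound IB types, which the equations for $\kw{let}$ presuppose. For processes, we take labels from a ground type and assume $c<1$.
\end{remark}

\section{Arithmetic semantics and main results}\label{sec:statements}

\subparagraph*{Arithmetic.}
Let $\PA$ be classical higher-order arithmetic, with sorts for numbers and for relations of all finite types, the Peano axioms, extensionality and full comprehension. No choice axiom is assumed. To name scalars, $\PA$ has a real constant $\hat r$ for each $r\in[0,\infty)$, subject to the \emph{scalar axioms}
\[
\hat r\ge0,\qquad\hat1=1,\qquad\widehat{r+s}=\hat r+\hat s,\qquad\widehat{rs}=\hat r\hat s.
\]
They imply that $r\mapsto\hat r$ is strictly increasing and fixes the rationals. We drop the hat when no confusion can arise.

\subparagraph*{Semantics.}
We phrase the semantics of~\cite{BM} so that it needs no choice. Metrics take values in $[0,1]$. A function $k:X\to[0,1]$ is \emph{Cauchy} if $\inf k=0$ and $d(x,y)\le k(x)+k(y)$ for all $x,y$. The space $X$ is \emph{complete} if each such $k$ has a \emph{limit}, that is, a point $z$ with $d(z,y)\le k(y)$ for all $y$. This is completeness for Cauchy filters, and under countable choice it is the usual notion. Completions, the extension of Lipschitz maps from dense subsets, and Banach's theorem are all available in $\PA$.

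The spaces $\den\nat$ and $\den1$ are discrete, and $\den\Prop=[0,1]$. Products carry the maximum metric, and the summands of a sum are at distance $1$. The space $\den{A\otimes_{r,s}B}$ is the set of pairs with distance $\min\{1,rd_A+sd_B\}$, where points at distance $0$ are identified. The space $\den{A\lol_rB}$ consists of the $r$-Lipschitz maps, with the supremum metric. The space $\den{\D A}$ is the completion of the finitely supported probability measures under the Kantorovich distance. In the standard model this is the space of Radon measures~\cite{BM,MPP18}. Finally, $\den\Proc$ is the solution of $\den\Proc\cong\den{G\otimes_{1,c}\D\Proc}$ built in Appendix~\ref{app:sound}.

Terms denote the evident functions. In particular, $\kw{fix}$ denotes the unique fixed point, and $\kw{let}$ denotes the unique continuous extension from Dirac measures that preserves each $\oplus_p$. Equality denotes distance, $\true$ is $0$, $\false$ is $1$, and
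\begin{equation}\label{eq:connectives}
\begin{gathered}
x\bullet y=\min\{1,x+y\},\qquad x\imp y=\max\{0,y-x\},\qquad rx=\min\{1,\hat r\cdot x\},\\
\wedge=\max,\qquad\vee=\min,\qquad\forall=\sup,\qquad\exists=\inf,
\end{gathered}
\end{equation}
with $\hat\infty=\infty$. For $J=(\Delta\mid\Psi\ts\varphi)$, the sentence $\Val(J)$ says that $\sum_{\psi\in\Psi}\den\psi\gamma\ge\den\varphi\gamma$ for all environments $\gamma$. We call $J$ \emph{valid} if this is true in the standard model, with $\hat r=r$.

\begin{definition}
The logic $\LL^+$ extends $\LL$ by the axiom schemes
\begin{gather*}
(\varphi\imp\psi)\wedge(\psi\imp\varphi)\ts\varphi=\psi,\tag{\textsc{pext}}\\
\forall x.\,f\,x=g\,x\ts f=g,\tag{\textsc{fext}}\\
\begin{aligned}
&\infty\forall x.\exists y.\varphi(x,y),\ \ \infty\forall x,x',y,y'.\bigl(\varphi(x,y)\bullet\varphi(x',y')\bullet r(x=x')\imp y=y'\bigr)\\
&\qquad\ts\exists f:A\lol_rB.\ \infty\forall x,y.\bigl(\varphi(x,y)\imp f\,x=y\bigr).
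\end{aligned}\tag{\textsc{uc}}
\end{gather*}
\end{definition}

The conditions in the next definition apply to all occurrences of equality and quantifiers, including those inside terms. Variables bound by $\lambda$, $\kw{let}$, $\kw{case}$, $\kw{rec}$ or $\kw{fix}$ are unrestricted.

\begin{definition}
A judgement is \emph{second-order} if
\begin{itemize}
\item every equality is at a ground type;
\item every quantified variable has type $\nat$, $\Prop$ or $G\lol_r\Prop$ with $r<\infty$, or else has ground type and finite sensitivity;
\item every free variable has type $G$, $\Prop$, $G\lol_rG'$ or $G\lol_r\Prop$ with $r<\infty$.
\end{itemize}
It is \emph{compact} if every equality is at a ground type, no subterm has the form $\infty\varphi$, and every free or quantified variable has finite sensitivity and a ground type in which $\nat$ does not occur. A \emph{program} is a term with no equalities, no quantifiers and no subterms $\infty\varphi$.
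\end{definition}

For example, the characterisations of equality in~\cite{BM} by couplings and by bisimilarity are second-order when instantiated at ground types.

\begin{theorem}[Soundness and completeness]\label{thm:main}\leavevmode
\begin{enumerate}
\item A judgement $J$ is derivable in $\LL^+$ if and only if $\PA$ proves $\Val(J)$.
\item A second-order judgement $J$ is derivable in $\LL$ if and only if $\PA$ proves $\Val(J)$.
\end{enumerate}
In particular, $\LL^+$ is conservative over $\LL$ for second-order judgements.
\end{theorem}

\begin{theorem}[Approximate completeness]\label{thm:approx}
A compact judgement $\Psi\ts\varphi$ is valid if and only if $\varepsilon\,\false,\Psi\ts\varphi$ is derivable in $\LL$ for every $\varepsilon>0$. In particular, \eqref{eq:distance} holds for all closed programs $t,u$ of ground type.
\end{theorem}

The soundness half of Theorem~\ref{thm:main} is proved in Appendix~\ref{app:sound}. That proof uses only the premise $p=\half$ of \rn{ind$_\D$}. Both theorems therefore also hold for the finitary variant of the logic in~\cite{BM}, which keeps only this premise.

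\section{General models}\label{sec:general}

Call a predicate \emph{sharp} if it has the form $\infty\chi$. The scalar $\infty$ behaves like the exponential of linear logic. We have $\infty\chi\ts\chi$ by \rn{der} and \rn{inc}, and sharp hypotheses can be duplicated by \rn{dup}. If all of $\Psi$ is sharp, then $\Psi\ts\varphi$ gives $\Psi\ts\infty\varphi$ by \rn{pr} and \rn{assoc$_1$}. We call this \emph{promotion}. Note also that a hypothesis $\varphi$ is interchangeable with the pair $\half\varphi,\half\varphi$.

Our first goal is excluded middle for sharp predicates. Put $q_n=\kw{rec}(\false,(x,y).\half x,n)$, so that $q_0\equiv\false$ and $q_{n+1}\equiv\half q_n$.

\begin{lemma}\label{lem:derive}
The following are derivable in $\LL$, where $e$ is sharp.
\[
\textup{(a)}\ \ts(\varphi\imp\psi)\vee(\psi\imp\varphi)\qquad
\textup{(b)}\ \neg\half\varphi\ts\half\varphi\bullet\neg\varphi\qquad
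\textup{(c)}\ \ts\exists n.q_n\qquad
\textup{(d)}\ \ts e\vee\infty\neg e
\]
\end{lemma}
\begin{proof}
(a) Let $\alpha=\half\varphi\bullet\half\neg\psi$ and $\beta=\half\psi\bullet\half\neg\varphi$. By \rn{pr} we have $\half\varphi,\half\neg\varphi\ts\half\false$, and likewise for $\psi$. Hence $\alpha,\beta\ts\false$, and so $2(\alpha\wedge\beta)\ts\false$ by \rn{dup}. Splitting hypotheses into halves gives $\varphi\bullet\neg\psi\ts2\alpha$ and $\psi\bullet\neg\varphi\ts2\beta$.

Let $\chi$ be the disjunction in (a). By \rn{$\neg$-e} we have $\neg(\varphi\bullet\neg\psi)\ts\varphi\imp\psi$, and therefore $\neg\chi\ts\varphi\bullet\neg\psi$. By symmetry $\neg\chi\ts\psi\bullet\neg\varphi$. Now \rn{$\wedge$-i} with $r=2$ gives $\neg\chi\ts2(\alpha\wedge\beta)$. Thus $\neg\chi\ts\false$, and $\ts\chi$ follows.

(b) Let $\psi=\neg(\half\varphi\bullet\neg\varphi)$. By \rn{$\neg$-e} we have $\psi,\half\varphi\ts\varphi$, that is, $\half\psi,\half\psi,\half\varphi\ts\varphi$. Then \rn{g-rec} gives $\psi,\psi\ts\varphi$, and \rn{pr} gives $\psi\ts\half\varphi$. So $\neg\half\varphi,\psi\ts\false$, and \rn{$\neg$-e} applies.

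(c) Since $\half q_n\equiv q_{n+1}$, rule \rn{$\exists$-e} gives $\half(\exists n.q_n)\ts\exists n.q_n$. Apply \rn{g-rec}.

(d) Using each hypothesis twice, we get $\infty(e\imp\half q_n),e\ts q_n$. Promotion gives $\infty(e\imp q_{n+1})\ts\infty(e\imp q_n)$. Hence \rn{ind$_\nat$} proves $\ts\infty(e\imp q_n)\imp\infty\neg e$. Promote (a) for the pair $e,q_n$, and apply \rn{$\vee$-e} with $r=\infty$. In the case $\infty(e\imp q_n)$ we obtain $\infty\neg e$. In the case $\infty(q_n\imp e)$ we obtain $e$ from the hypothesis $q_n$. Thus $q_n\ts e\vee\infty\neg e$, and (c) finishes the proof.
\end{proof}

Consider the classical many-sorted first-order language whose sorts are the types. It has a function symbol for each term in a discrete context, identity $\doteq$, and one relation symbol $\Tr$ on $\Prop$. By substitution, its terms can be read as terms of the calculus. Following Girard~\cite{Girard}, we translate its formulas into sharp predicates:
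\begin{gather*}
(\Tr\,\varphi)^\dagger=\infty\varphi,\qquad(t\doteq u)^\dagger=\infty(t=u),\qquad\bot^\dagger=\infty\false,\\
(\theta\to\theta')^\dagger=\infty(\theta^\dagger\imp\theta'^\dagger),\qquad(\forall x.\theta)^\dagger=\infty\forall x.\theta^\dagger.
\end{gather*}

\begin{definition}
Let $\LL'$ be $\LL$ or an extension of $\LL$ by axioms. A \emph{general model} of $\LL'$ is a first-order structure $M=(M_A)_A$ satisfying every sentence $\theta$ for which $\LL'$ derives $\ts\theta^\dagger$. The judgement $\Delta\mid\psi_1,\dots,\psi_n\ts\varphi$ \emph{holds} in $M$ if $M$ satisfies the universal closure of $\Tr(\psi_1\imp\cdots\imp\psi_n\imp\varphi)$.
\end{definition}

\begin{proposition}\label{prop:henkin}
A judgement is derivable in $\LL'$ if and only if it holds in every general model of $\LL'$.
\end{proposition}
\begin{proof}
A classical natural deduction proof of $\theta$ from $\Theta$ translates into a derivation of $\Theta^\dagger\ts\theta^\dagger$. Indeed, the structural rules and the rules for $\to,\bot,\forall$ follow from the properties of sharp predicates listed above. The identity rules follow from \rn{eq-i} and from \rn{eq-e} with $r=\infty$. Proof by contradiction follows from Lemma~\ref{lem:derive}(d), because $\infty\neg\theta^\dagger\ts(\theta\to\bot)^\dagger$. Superfluous variables are removed by substituting closed terms.

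So the sentences with a derivable translation are closed under first-order consequence. By G\"odel's completeness theorem, they are exactly the sentences true in all general models. Finally, a judgement is interderivable with the translation of the sentence saying that it holds.
\end{proof}

Fix a general model $M$ of $\LL$. Terms denote functions on $M$, compatibly with substitution and with $\equiv$. The following facts hold in $M$ because their translations are derivable.
\begin{enumerate}
\item[(M1)] If $\Psi\ts\varphi$ is derivable and $\Tr$ holds of each member of $\Psi$, then $\Tr\,\varphi$ holds.
\item[(M2)] $\Tr(a=b)$ holds iff $a\doteq b$. Also $\Tr$ commutes with $\forall$ and, by \rn{$\vee$-e} with $r=\infty$, with $\vee$.
\item[(M3)] If $\theta(\vec a)$ holds then $\Tr\,\theta^\dagger(\vec a)$ holds. Otherwise $\Tr\,\neg\theta^\dagger(\vec a)$ holds.
\end{enumerate}

\subparagraph*{Higher-order logic in a general model.}
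The function types of $M$ need not be extensional, so we take a quotient in the style of Gandy~\cite{Gandy}. Consider the relational types $\sigma::=A\mid\mathcal P(\sigma_1,\dots,\sigma_k)$ over all the base sorts $A$. Put $|A|=A$ and $|\mathcal P(\vec\sigma)|=|\sigma_1|\lol_\infty\cdots\lol_\infty|\sigma_k|\lol_\infty\Prop$. Define an equivalence $\approx$ on $M_{|\sigma|}$ by recursion on $\sigma$. At base sorts it is identity, and at relational types we set
\[
\vec a\in S\iff\exists\vec b\approx\vec a.\ \Tr(S\,\vec b),\qquad\qquad
S\approx S'\iff\forall\vec a.\,(\vec a\in S\leftrightarrow\vec a\in S').
\]
Membership respects $\approx$. Let $H(M)$ be the quotient structure.

\begin{lemma}\label{lem:HM}
$H(M)$ satisfies extensionality and comprehension for all formulas, including those that mention the symbols of $M$. Its sort $M_\nat$ satisfies the Peano axioms.
\end{lemma}
\begin{proof}
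Extensionality holds by construction. A formula of $H(M)$ unfolds to an $\approx$-invariant first-order formula $\theta(\vec x)$ of $M$. By (M3), the element $\lambda\vec x.\theta^\dagger$ witnesses comprehension for it.

The predecessor $\kw{rec}(\kw{zero},(x,y).y,n)$ shows that $\kw{succ}$ is injective. The zero test $\kw{rec}(\true,(x,y).\false,n)$ shows that $\kw{zero}$ is not a successor. For induction on $\theta$, let $e$ be the translation of $\forall n.(\theta(n)\to\theta(\kw{succ}\,n))$. Since $e$ can be duplicated, \rn{ind$_\nat$} applies to $e\bullet\theta^\dagger(n)$. It gives $e,\theta^\dagger(\kw{zero})\ts\theta^\dagger(n)$.
\end{proof}

In the next two sections we reason inside $H(M)$, so numbers, lists and sets are those of $H(M)$. Types and scalars remain external, and each argument inside $H(M)$ mentions finitely many of them.

\section{Truth values}\label{sec:truth}

The following argument is a variant of H\"older's theorem on Archimedean ordered groups. We cannot assume that $\bullet$ is cancellative, and Lemma~\ref{lem:derive}(b) takes the place of that assumption.

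\begin{proposition}\label{prop:truth}
In $H(M)$ there are definable reals $\hat r$ satisfying the scalar axioms, and a definable surjection $v:M_\Prop\to[0,1]$, such that $\Tr\,a$ holds iff $v(a)=0$, and $v$ sends the connectives and quantifiers to the operations~\eqref{eq:connectives}. In particular, $H(M)$ is a model of $\PA$.
\end{proposition}
\begin{proof}
Write $a\ge b$ for $\Tr(a\imp b)$, and let $V$ be the poset obtained from this preorder. By Lemma~\ref{lem:derive}(a) and (M2), $V$ is a chain. Its least element is $0=\true$ and its greatest is $1=\false\neq0$. By (M1), the connectives act on $V$. The operation $\bullet$ makes $V$ a commutative ordered monoid with unit $0$, in which
\begin{equation}\label{eq:adj}
x\bullet y\ge z\iff x\ge y\imp z.
\end{equation}
Moreover $\neg$ is an involution, $\wedge$ is $\max$ and $\vee$ is $\min$. By (M2) and the quantifier rules, $\forall$ computes suprema and $\exists$ computes infima. The chain is complete, since by (M3) the set defined by $\theta$ has infimum $\exists x.\,\theta^\dagger(x)\bullet x$.

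\emph{Dyadic values.} For $k\le2^n$, let $[k2^{-n}]$ be the $k$-fold $\bullet$-sum of $q_n$. Since $q_0=1$ and $q_n=q_{n+1}\bullet q_{n+1}$, this is a well-defined monotone map on the dyadic rationals of $[0,1]$. It satisfies $[t]\bullet[t']=[\min\{1,t+t'\}]$, and $q_n\ne0$ for every $n$.

The map is injective. Lemma~\ref{lem:derive}(b) gives $\neg q_{n+1}\ge q_{n+1}\bullet\neg q_n$, so by induction $[1-2^{-n}]\le\neg q_n<1$. If $[t]=[t']$ with $t<t'$, then adding $[1-t']$ gives $[1-(t'-t)]=1$, a contradiction.

Its image is dense. If $x<y$ then $x\imp y>0$, so by Lemma~\ref{lem:derive}(c) some $q_n$ is strictly below $x\imp y$. Then $x\bullet q_n<y$ by~\eqref{eq:adj}. For the least $k$ with $[k2^{-n}]>x$, we get $x<[k2^{-n}]\le x\bullet q_n<y$.

As $V$ is complete, $v(x)=\inf\{t\mid[t]\ge x\}$ is therefore an order isomorphism onto $[0,1]$ with $v[t]=t$. By~\eqref{eq:adj}, $\bullet$ preserves infima in each argument. It is thus truncated addition, and $\imp$ is truncated subtraction.

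\emph{Scalars.} Let $f_r:[0,1]\to[0,1]$ be the action of $r$. By \rn{pr}, it is monotone and $f_r(x\bullet y)\le f_r(x)\bullet f_r(y)$. We also have $f_0=0$, $f_1=\mathrm{id}$ and $f_r\bullet f_s=f_{r+s}$. Let $r\le1$ and $x+y<1$. Then
\[
x+y=f_r(x+y)+f_{1-r}(x+y)\le f_r(x)+f_r(y)+f_{1-r}(x)+f_{1-r}(y)=x+y.
\]
So $f_r$ is additive and monotone on $[0,1)$, and hence is multiplication by some $\hat r\ge0$ there. This extends to $1$, because $\hat r\le f_r(1)\le2f_r(\half)=\hat r$.

Any finite $r$ is a sum of scalars that are at most $1$, so $f_r(x)=\min\{1,\hat rx\}$ for a unique $\hat r$. Evaluating at small $x$ gives $\widehat{r+s}=\hat r+\hat s$. It also gives $\widehat{rs}=\hat r\hat s$, because the side condition of \rn{assoc$_2$} holds for at least one of $(r,s)$ and $(s,r)$. Finally, $f_\infty(0)=0$ by promotion. For $x>0$, the value $f_\infty(x)\ge x$ is idempotent, and so equals $1$.
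\end{proof}

Put $d(a,b)=v(a=b)$ on each $M_A$. This is a metric, by (M2), symmetry and transitivity. By~\eqref{eq:cong}, each term is Lipschitz with the constants given by its typing. By \rn{eq-e}, $v$ is non-expansive. By (M3), $v(\theta^\dagger)$ is $0$ if $\theta$ holds and $1$ otherwise.

\begin{lemma}\label{lem:pred}
For every $r$-Lipschitz map $g:M_A\to[0,1]$ there is $\varphi\in M_{A\lol_r\Prop}$ with $v(\varphi\,a)=g(a)$ for all $a$.
\end{lemma}
\begin{proof}
Let $\theta(y,z)$ say that $v(z)=g(y)$, and take $\varphi=\lambda x.\exists y,z.\ \theta^\dagger(y,z)\bullet z\bullet r(x=y)$. Its value at $a$ is $\inf_y\min\{1,g(y)+rd(a,y)\}=g(a)$.
\end{proof}

\begin{lemma}\label{lem:types}
The space $M_1$ is a point and $M_\nat$ is discrete. Through injections and pairing, $M_{A+B}$ and $M_{A\otimes_{r,s}B}$ are the sum and the tensor of the metric spaces $M_A$ and $M_B$. Pairing is a bijection $M_A\times M_B\to M_{A\times B}$, and $\kw{fld}$ is a bijective isometry.
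\end{lemma}
\begin{proof}
The claims about $1$ and $\times$ are the $\beta\eta$-laws, and $\kw{fld}$ has a non-expansive inverse. The predecessor and the zero test are non-expansive, so distinct numbers are at distance $1$, by induction. By \rn{ind$_+$} and \rn{ind$_\otimes$}, every element of a sum is an injection and every element of a tensor is a pair. The upper bounds on their distances come from the typing of the constructors. The lower bounds come from the predicates
\[
\case z{x.\,x=a}{y.\,\false}\qquad\text{and}\qquad\letIn{(x,y)=z}{r(x=a)\bullet s(y=b)},
\]
together with the mirror image of the first. All three are non-expansive in $z$.
\end{proof}

\section{Probability measures}\label{sec:measures}

For a list $(u_i)_{i<2^n}$ in an IB type, let $\avg_iu_i$ be the balanced tree of operations $\oplus_{1/2}$ with leaves $u_i$. The barycentric axioms imply all identities between convex combinations~\cite{Stone}, and in particular
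\begin{equation}\label{eq:medial}
(x\oplus_{1/2}y)\oplus_p(x'\oplus_{1/2}y')=(x\oplus_px')\oplus_{1/2}(y\oplus_py').
\end{equation}
An average is invariant under permutations of the list. For $n=1$ this is commutativity. For $n\ge2$, induction allows permutations within each half, and \eqref{eq:medial} exchanges the two middle quarters. These moves generate the symmetric group. Repeating a list does not change its average, so any two lists may be assumed to have the same length. Also $d(\avg_iu_i,\avg_iw_i)\le2^{-n}\sum_id(u_i,w_i)$.

Call $\avg_i\delta a_i\in M_{\D A}$ an \emph{empirical measure}.

\begin{lemma}\label{lem:assign}
For lists of length $2^n$ in $M_A$,
\[
d(\avg_i\delta a_i,\avg_i\delta b_i)=\min_\pi\,2^{-n}\sum_id(a_i,b_{\pi(i)}),
\]
where $\pi$ ranges over permutations. The same formula holds in $\den{\D A}$.
\end{lemma}
\begin{proof}
Let $W$ be the right-hand side. We use two facts of finite linear programming~\cite{Villani}, both provable in $\PA$. By Birkhoff's theorem, $W$ is the Kantorovich distance of the uniform measures on the two lists, which proves the last claim. By Kantorovich--Rubinstein duality, $W=2^{-n}\sum_i(g(a_i)-g(b_i))$ for some non-expansive real function $g$ on the listed points.

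The inequality $\le$ follows from permutation invariance. For $\ge$, shift $g$ so that its minimum is $0$, and extend it to $M_A$ by $a\mapsto\min\{1,\min_b(g(b)+d(a,b))\}$, where $b$ ranges over the listed points. Represent the extension by $\varphi\in M_{A\lol_1\Prop}$, using Lemma~\ref{lem:pred}. The map $\mu\mapsto v(\letIn{x=\mu}{\varphi\,x})$ is non-expansive, and its values at the two empirical measures differ by $W$.
\end{proof}

Next we identify $\oplus_p$. Comparing $p$ with standard rationals would determine it only up to an infinitesimal of $H(M)$. To remove this error we adapt Bernstein's proof of the Weierstrass theorem. For $\mu,\nu\in M_{\D A}$ and dyadic $t\in[0,1]$, let $m_t(\mu,\nu)$ be the average of a list in which a fraction $t$ of the entries are $\mu$ and the rest are $\nu$. This is non-expansive in $t$.

\begin{lemma}\label{lem:bernstein}
For each scalar $p\in(0,1)$ and all dyadic $t$, we have $d(\mu\oplus_p\nu,\,m_t(\mu,\nu))\le|\hat p-t|$.
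\end{lemma}
\begin{proof}
Write $m_t$ for $m_t(\mu,\nu)$. For $u:\{0,1\}^N\to M_{\D A}$, define $T_Nu$ by
\[
T_0u=u(),\qquad T_{N+1}u=T_Nu(1,-)\oplus_pT_Nu(0,-).
\]
Three facts follow by induction on $N$. By~\eqref{eq:medial}, $T_N$ commutes with averages. By idempotence, it fixes constants and sends $\omega\mapsto m_{\omega_i}$ to $\mu\oplus_p\nu$. By the typing of $\oplus_p$, we have $d(T_Nu,T_Nw)\le\mathbb E\,d(u(\omega),w(\omega))$, where the bits of $\omega$ are independent with mean $\hat p$.

Let $N$ be a power of $2$, and let $\bar\omega$ be the mean of the bits of $\omega$. Then
\[
\mu\oplus_p\nu=\avg_iT_N(\omega\mapsto m_{\omega_i})=T_N(\omega\mapsto m_{\bar\omega}).
\]
Hence $d(\mu\oplus_p\nu,m_t)\le\mathbb E|\bar\omega-t|\le|\hat p-t|+1/(2\sqrt N)$. Let $N$ tend to infinity in $H(M)$.
\end{proof}

\begin{proposition}\label{prop:dense}
The empirical measures are dense in $M_{\D A}$.
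\end{proposition}
\begin{proof}
Let $\theta(\nu)$ be the first-order formula saying that $\nu$ is empirical. It has no parameters and does not depend on $M$. The predicate $K(\mu)=\exists\nu.\,\theta^\dagger(\nu)\bullet(\mu=\nu)$ has sensitivity $1$. In every general model, its value is the distance from $\mu$ to the set of empirical measures.

This distance vanishes at Dirac measures. By Lemma~\ref{lem:bernstein}, it also vanishes at $\nu\oplus_p\nu'$ when $\nu$ and $\nu'$ are empirical. By the Lipschitz bound for $\oplus_p$, the judgements
\[
\ts K(\delta y)\qquad\text{and}\qquad pK(\mu),(1-p)K(\mu')\ts K(\mu\oplus_p\mu')
\]
therefore hold in every general model of $\LL$. By Proposition~\ref{prop:henkin} they are derivable, for each $p$. So \rn{ind$_\D$} derives $\ts K(\mu)$, which then holds in $M$.
\end{proof}

\section{A logical relation}\label{sec:relation}

We compare $M$ with the semantics in two ways, which we treat together.
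\begin{itemize}
\item In the \emph{internal} comparison we keep working in $H(M)$, and $\den-$ is computed there.
\item In the \emph{external} comparison we work in the metatheory, and $\den-$ is the standard semantics. We replace $d$ and $v$ on $M$ by their standard parts, so that $d$ becomes a pseudometric. Lists have standard length unless stated otherwise.
\end{itemize}
Since $\st\hat r=r$, finite Lipschitz bounds remain true externally, as do Lemmas~\ref{lem:assign} and~\ref{lem:bernstein}. So do the formulas~\eqref{eq:connectives} for $v$, except the one for $\infty\varphi$.

Define $R_A\subseteq M_A\times\den A$ by recursion on $A$.
\begin{itemize}
\item $R_1$ is the full relation, $R_\nat$ relates $\kw{succ}^n(\kw{zero})$ to $n$, and $R_\Prop$ is the graph of $v$.
\item $R_{A+B}$, $R_{A\times B}$ and $R_{A\otimes_{r,s}B}$ relate the results of applying the same constructor to related arguments.
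\item $R_{A\lol_rB}$ relates $f$ and $g$ if $a\,R_A\,x$ implies $(f\,a)\,R_B\,g(x)$.
\item $R_{\D A}$ is the closure of the set of pairs $(\avg_i\delta a_i,\avg_i\delta x_i)$ with $a_i\,R_A\,x_i$ for all $i$.
\item $R_\Proc$ is the greatest relation such that $a\,R_\Proc\,x$ iff $\kw{ufld}\,a$ and $\kw{ufld}\,x$ are related at $G\otimes_{1,c}\D\Proc$. It exists because the latter condition is monotone in $R_\Proc$.
\end{itemize}

\begin{lemma}\label{lem:closed}
Each $R_A$ is non-empty and closed. For an IB type $E$, the relation $R_E$ is preserved by each $\oplus_p$.
\end{lemma}
\begin{proof}
We argue by induction on types. Non-emptiness at function types uses constant functions. At $\Proc$, evaluate $\kw{fix}\,x.\,\kw{fld}(y,\delta x)$ on the two sides at related labels $y$. The resulting pair forms a post-fixed point, so it lies in $R_\Proc$. The other cases are immediate.

Closedness holds by definition at $\D A$, by discreteness at $\nat$ and $1$, and by continuity of $v$ at $\Prop$. At products, function types and $\Proc$ it follows because projections, evaluation and $\kw{ufld}$ are non-expansive. At sums and tensors it follows from Lemma~\ref{lem:types}: a component with positive scalar depends continuously on the pair, and a component with scalar $0$ can be replaced by one from any related pair.

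The generating pairs of $R_{\D A}$ are preserved by $\oplus_{1/2}$. Hence $R_{\D A}$ is preserved by each $m_t$, and then by $\oplus_p$, by Lemma~\ref{lem:bernstein} and closedness. At $\Prop$ use Proposition~\ref{prop:truth}. At the other IB types, $\oplus_p$ is pointwise.
\end{proof}

Two numbers in $[0,1]$ measure how far $R_A$ is from being an isometry. Let
\[
e(A)=\sup\{\,|d(a,b)-d(x,y)|\ :\ a\,R_A\,x,\ b\,R_A\,y\,\}.
\]
Let $h(A)$ be the infimum of those $\eta$ for which some $F\subseteq R_A$ has $\eta$-dense projections in both $M_A$ and $\den A$. In the external comparison we require $F$ to be finite.

\begin{lemma}\label{lem:ground}
For every type $A$, we have $e(\D A)\le e(A)$ and $h(\D A)\le h(A)$. For ground $G$, we have $e(G)=0$. Also $h(G)=0$ internally, and $h(G)=0$ externally if $\nat$ does not occur in $G$.
\end{lemma}
\begin{proof}
On generating pairs, the bound for $e(\D A)$ follows from Lemma~\ref{lem:assign}, and it passes to the closure.

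For $h$, let $F\subseteq R_A$ have $\eta$-dense projections, and let $\varepsilon>0$. By Proposition~\ref{prop:dense}, each $\mu\in M_{\D A}$ is within $\varepsilon$ of an empirical measure of $H(M)$, possibly of non-standard length. Moving each atom to a nearby point in the projection of $F$ costs at most $\eta+\varepsilon$. Internally, the result lies in the domain of $R_{\D A}$. Externally, we also round its weights to multiples of $2^{-n}$ for a fixed standard $n$, at a cost of at most $|F|2^{-n}$. It then comes from one of the finitely many lists of length $2^n$ in $F$. The same argument applies to $\den{\D A}$. Taking $\varepsilon$ small and $n$ large gives $h(\D A)\le h(A)$.

Now let $k$ be $e$ or $h$. It vanishes on the permitted base types, and Lemma~\ref{lem:types} gives
\[
k(A+B)\le\max\{k(A),k(B)\},\qquad k(A\otimes_{r,s}B)\le rk(A)+sk(B)\quad(r,s<\infty).
\]
For $\Proc=\Proc_{c,G}$ with $k(G)=0$, we get $k(\Proc)=k(G\otimes_{1,c}\D\Proc)\le c\,k(\Proc)$. Hence $k(\Proc)=0$.
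\end{proof}

Call $R_A$ \emph{bitotal} if both of its projections are onto.

\begin{lemma}[Fundamental lemma]\label{lem:fundamental}
Let $t$ be a term in which every equality is at a type $A$ with $e(A)=0$. Suppose that for every quantified variable $x:A$ in $t$, either $R_A$ is bitotal, or $h(A)=0$ and $x$ has finite sensitivity. In the external comparison, suppose also that $t$ has no subterm $\infty\varphi$. Then $t$ takes related environments to related values.
\end{lemma}
\begin{proof}
We use induction on $t$. For variables, constructors, projections, abstraction, application, $\kw{case}$, tensor elimination, $\kw{fld}$ and $\kw{ufld}$, the claim follows from the definition of $R$ and the $\beta$-laws. For $\oplus_p$ it is Lemma~\ref{lem:closed}. For $\kw{rec}$, use induction on the numerical argument.

For $\kw{fix}\,x.u$, start from any related pair and iterate $u$ on both sides. The iterates are related. Since $u$ is a contraction in $x$, and each side has a fixed point, the iterates converge to these fixed points. As $R_A$ is closed, the fixed points are related.

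For $\letIn{x=w}u$, the equations for $\kw{let}$ send a generating pair of $R_{\D A}$ to the pair $(\avg_iu(a_i),\avg_i\den u(x_i))$. This pair is related, by Lemma~\ref{lem:closed}. Both sides are Lipschitz in the measure with a finite constant, and $R_E$ is closed. So the claim extends to all of $R_{\D A}$.

The connectives are covered by Proposition~\ref{prop:truth}, and equality by $e(A)=0$. For a quantifier, the body takes the same set of values on the domain of $R_A$ as on its range. These two sets are either the whole spaces, or dense subsets on which the body is Lipschitz. In both cases the suprema agree, and so do the infima.
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove completeness. Suppose that $\PA$ proves $\Val(J)$, and let $M$ be a general model of the logic in question. By Proposition~\ref{prop:truth}, $\Val(J)$ is true in $H(M)$. We use the internal comparison. It suffices to show that Lemma~\ref{lem:fundamental} applies to the predicates of $J$, and that every environment in $M$ is related to a semantic one. Then $J$ holds in $M$, and Proposition~\ref{prop:henkin} makes it derivable.

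We need one observation. If $e(A)=h(A)=0$, then $R_A$ is an isometry between dense subsets. It extends to $M_A$ because $\den A$ is complete, and the graph of the extension lies in $R_A$ because $R_A$ is closed. So $R_A$ is the graph of an isometric embedding $i_A:M_A\to\den A$ with dense image. If $M_A$ is complete, then $i_A$ is onto.

\emph{Part 2.} By Lemma~\ref{lem:ground}, the observation applies to every ground type. The relations $R_\nat$ and $R_\Prop$ are bitotal. Let $r<\infty$. An element of $M_{G\lol_rG'}$ or $M_{G\lol_r\Prop}$ induces an $r$-Lipschitz map on the image of $i_G$, and it is related to the extension of that map to $\den G$. Conversely, for $g\in\den{G\lol_r\Prop}$, Lemma~\ref{lem:pred} applied to $g\circ i_G$ gives an element related to $g$. So $R_{G\lol_r\Prop}$ is bitotal. This covers all the equalities, quantifiers and free variables of a second-order judgement.

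\emph{Part 1.} Let $M$ be a general model of $\LL^+$. Every $M_B$ is complete: represent a Cauchy function by Lemma~\ref{lem:pred} with $r=\infty$, and apply \rn{uc} with $A=1$. The conclusion of \rn{uc} is an infimum of values in $\{0,1\}$, so it has a witness.

We show by induction on $A$ that $R_A$ is the graph of a bijective isometry $i_A$, which suffices. For $\nat$, $1$, sums and tensors, this is Lemma~\ref{lem:types}. For $\D A$ and $\Proc$, it follows from Lemma~\ref{lem:ground} and the observation. For $\Prop$, the map $v$ is onto and non-expansive, and \rn{pext} gives $d(a,b)\le|v(a)-v(b)|$.

An element $f\in M_{A\lol_rB}$ is related to exactly one map, namely $x\mapsto i_B(f\,(i_A^{-1}x))$. This assignment is isometric by \rn{fext} and~\eqref{eq:cong}. To see that it is onto, take $g\in\den{A\lol_rB}$, let $\theta(a,b)$ say that $i_B(b)=g(i_A(a))$, and apply \rn{uc} to $\theta^\dagger$.

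For products, it remains to prove $d(\langle a,b\rangle,\langle a',b'\rangle)\le\max\{d(a,a'),d(b,b')\}$. Let $f:\bool\lol_1A+B$ send $0$ to $\kw{inj}_1a$ and $1$ to $\kw{inj}_2b$, and define $f'$ from $a',b'$ in the same way. By \rn{fext}, $d(f,f')$ is at most the required maximum. The term
\[
\bigl\langle\case{z\,0}{x.x}{y.a},\ \case{z\,1}{x.b}{y.y}\bigr\rangle
\]
has sensitivity $1$ in $z$, and it maps $f$ to $\langle a,b\rangle$ and $f'$ to $\langle a',b'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
One direction is soundness. For the other, let $\psi_1,\dots,\psi_n\ts\varphi$ be compact and valid. Let $\chi$ be the universal closure of $\psi_1\imp\cdots\imp\psi_n\imp\varphi$, so that $\den\chi=0$. Let $M$ be any general model of $\LL$. By Lemma~\ref{lem:ground}, the external form of Lemma~\ref{lem:fundamental} applies to $\chi$, and gives $\st v(\chi)=0$. So $\varepsilon\,\false\ts\chi$ holds in $M$ for every $\varepsilon>0$. By Proposition~\ref{prop:henkin}, it is derivable.

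For~\eqref{eq:distance}, apply this to $r\,\false\ts t=u$ with $r=d(\den t,\den u)$.
\end{proof}

A sentence $\sigma$ of $\PA$ can be expressed in the logic. Let $\sigma^*$ be the translation $\dagger$ of the first-order sentence saying that $H(M)$ satisfies $\sigma$. We obtain completeness in the sense of Cook~\cite{Cook}.

\begin{corollary}
A judgement is valid if and only if it is derivable in $\LL^+$ from the axioms $\ts\sigma^*$, where $\sigma$ ranges over the true sentences of higher-order arithmetic.
\end{corollary}
\begin{proof}
The standard semantics is a general model $M$ for which $H(M)$ is standard. So the axioms are valid, and hence so are their consequences. Conversely, the proof of Theorem~\ref{thm:main} shows that $J$ holds in every general model of $\LL^+$ with the axiom $\ts\Val(J)^*$.
\end{proof}

The next corollary shows how an argument in the model yields an exact bound in the logic. It extends the biased-coin computation of~\cite{BM} to all finite discounted processes with discrete labels.

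\begin{corollary}
Let $t_1,\dots,t_n:\Proc_{c,\nat}$ be closed programs with $t_i\equiv\kw{fld}(l_i,\mu_i)$, where $l_i$ is a numeral and $\mu_i$ is built from $\delta t_1,\dots,\delta t_n$ by operations $\oplus_p$. Then $r\,\false\ts t_1=t_2$ is derivable in $\LL$ if and only if $d(\den{t_1},\den{t_2})\le r$.
\end{corollary}
\begin{proof}
One direction is soundness, and for the other we may assume $r\le1$. The theory $\PA$ proves that the matrix of distances satisfies $X_{ij}=\min\{1,d(l_i,l_j)+c\,W_X(\mu_i,\mu_j)\}$, where $W_X$ is the optimal transport cost for the cost matrix $X$. This system is first-order in the language of ordered fields. By Banach's theorem, it has a unique solution in $[0,1]^{n\times n}$. So if the bound is true, then so is the sentence ``every solution in $[0,1]^{n\times n}$ has $X_{12}\le r$''. By quantifier elimination for real closed fields, $\PA$ proves this sentence from the scalar axioms. Apply Theorem~\ref{thm:main}(2).
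\end{proof}

\section{Limits of completeness}\label{sec:limits}

\begin{theorem}\label{thm:limits}\leavevmode
\begin{enumerate}
\item Some valid equation between closed programs of type $\D\nat$ is not derivable in $\LL^+$. The valid equations of this kind with scalars in $\mathbb Q\cup\{\infty\}$ are not recursively enumerable.
\item Theorem~\ref{thm:approx} fails, even for $\LL^+$, if one allows subterms $\infty\varphi$, or quantifiers over $\nat$, or equality at function types.
\item The axiom \rn{pext} is not derivable in $\LL$, even from \rn{fext} and \rn{uc}. So Theorem~\ref{thm:main}(2) does not extend to all judgements.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Every primitive recursive function is defined by a program in a discrete context. Composition is substitution. Recursion with base $u$ and step $w(a,b)$ is the second component of
\[
\kw{rec}\bigl((\kw{zero},u),\ (z,y).\,\letIn{(a,b)=z}{(\kw{succ}\,a,w(a,b))},\ n\bigr):\nat\otimes_{\infty,\infty}\nat.
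\]
For a primitive recursive $f$ with values in $\{0,1\}$, put
\[
t_f=\bigl(\kw{fix}\,g.\,\lambda n.\ \delta(f(n))\oplus_{1/2}g(\kw{succ}\,n)\bigr)\,\kw{zero},
\]
where $g:\nat\lol_\infty\D\nat$. Provably in $\PA$, the distance from $\den{t_f}$ to $\delta0$ is $\sum_n2^{-n-1}f(n)$. Thus $\ts t_f=\delta\,\kw{zero}$ is valid iff $f$ vanishes everywhere, and this is a $\Pi^0_1$-complete condition.

Let $T$ be $\PA$ without the constants $\hat r$. Then $\PA$ is conservative over $T$. Indeed, finitely many scalar axioms form a system of integer polynomial equations and inequalities with a real solution. By Tarski's theorem, $T$ proves that a solution exists. Now let $f(n)=1$ iff $n$ codes a proof of a contradiction in $T$. The equation is valid. By G\"odel's second incompleteness theorem, $\PA$ does not prove its validity. By Theorem~\ref{thm:main}, it is not derivable.

(2) For the same $f$, let $\chi$ be one of
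\[
\infty(t_f=\delta\,\kw{zero}),\qquad\forall n.\,f(n)=\kw{zero},\qquad(\lambda n.f(n))=(\lambda n.\kw{zero}).
\]
In each case $\PA$ proves that $\den\chi$ is $0$ if $T$ is consistent and $1$ otherwise. So $\ts\chi$ is valid, but $\half\false\ts\chi$ is not derivable.

(3) Reinterpret $\Prop$ as $[0,1]^2$ with the maximum metric. Let the connectives and quantifiers act coordinatewise, and interpret equality as $(d,d)$. Judge validity by the first coordinate alone. The verification in Appendix~\ref{app:sound} applies to every rule except \rn{pext}. That axiom fails for $(0,0)$ and $(0,1)$, which have the same first coordinate and are at distance $1$.
\end{proof}

\section{Related work}\label{sec:related}

The calculus, the logic, the semantics and the soundness argument are due to Bacci and M{\o}gelberg~\cite{BM}, whose equality rule builds on Dagnino and Pasquali~\cite{DP22}. They derive a characterisation of equality of measures by couplings, but they do not study completeness. We know of no earlier completeness theorem for their logic.

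Quantitative equational logic is complete in the presence of an infinitary Archimedean rule~\cite{MPP16}. It axiomatises the Kantorovich distance~\cite{MPP18} and the bisimilarity distance of finite Markov chains~\cite{BBLM}. Mio and Riba~\cite{MR} study when the infinitary rule can be avoided. For linear $\lambda$-calculi, Dahlqvist and Neves~\cite{DN} and Neves and Salgado~\cite{NS} prove completeness and approximate completeness with respect to classes of enriched categories. Completeness is also known for a propositional logic over the Lawvere quantale~\cite{BMPP}. Statements with an arbitrarily small error go back to Pavelka~\cite{Pavelka}, and one holds for continuous first-order logic~\cite{BP}. Theorem~\ref{thm:approx} differs from these results in concerning one intended model of a language that combines higher types, probability and recursion.

General models are due to Henkin~\cite{Henkin}. Nov\'ak~\cite{Novak} adapted them to fuzzy type theory, and Maruyama~\cite{Maruyama} relates higher-order fuzzy logics to classical logic through the Baaz modality, which corresponds to our scalar $\infty$. These are the closest precedents for Proposition~\ref{prop:henkin}. In fuzzy type theory, prelinearity and excluded middle for the modality are built into the axioms. Here they have to be derived, and the general models must then be identified with the metric semantics.

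The idea of measuring a program logic against an ambient theory is Cook's~\cite{Cook}. Aguirre et al.~\cite{RHOL} prove an equivalence with higher-order logic for a qualitative relational logic. The link between unique choice and metric completeness, on which \rn{uc} rests, comes from Lawvere~\cite{Lawvere} and is developed by Dagnino and Pasquali~\cite{DP24}.

\section{Conclusions}\label{sec:conclusions}

With extensionality and unique choice, the logic derives exactly the judgements that higher-order arithmetic can prove valid. The original principles already achieve this for second-order judgements, and they prove every true bound on the distance between closed ground programs up to an arbitrarily small error. Exact completeness for the standard model is impossible for any effective system.

Some questions remain. We have not determined whether \rn{fext} and \rn{uc} are each independent of the other axioms, or whether Cartesian products can be admitted as ground types. Our treatment of processes uses $c<1$ in Lemma~\ref{lem:ground}. For $c=1$, the equations for $\kw{fld}$ and $\kw{ufld}$ do not single out the final coalgebra, so a further principle, such as coinduction, would be needed.

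\begin{thebibliography}{99}\small
\bibitem{RHOL} A.~Aguirre, G.~Barthe, M.~Gaboardi, D.~Garg, P.-Y.~Strub. A relational logic for higher-order programs. \emph{Proc. ACM Program. Lang.} 1(ICFP), 2017.
\bibitem{AR} P.~America, J.~Rutten. Solving reflexive domain equations in a category of complete metric spaces. \emph{J. Comput. Syst. Sci.} 39, 1989.
\bibitem{BBLM} G.~Bacci, G.~Bacci, K.~G.~Larsen, R.~Mardare. A complete quantitative deduction system for the bisimilarity distance on Markov chains. \emph{Log. Methods Comput. Sci.} 14(4), 2018.
\bibitem{BMPP} G.~Bacci, R.~Mardare, P.~Panangaden, G.~Plotkin. Rational Lawvere logic. \emph{CSL 2026}, LIPIcs 363, article 3.
\bibitem{BM} G.~Bacci, R.~E.~M{\o}gelberg. Induction and recursion principles in a higher-order quantitative logic for probability. \emph{LICS 2026}, LIPIcs 380, article 6. arXiv:2501.18275.
\bibitem{BP} I.~Ben Yaacov, A.~P.~Pedersen. A proof of completeness for continuous first-order logic. \emph{J. Symb. Log.} 75, 2010.
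\bibitem{Cook} S.~A.~Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM J. Comput.} 7, 1978.
\bibitem{DP22} F.~Dagnino, F.~Pasquali. Logical foundations of quantitative equality. \emph{LICS 2022}.
\bibitem{DP24} F.~Dagnino, F.~Pasquali. Cauchy-completions and the rule of unique choice in relational doctrines. arXiv:2402.19266, 2024.
\bibitem{DN} F.~Dahlqvist, R.~Neves. The syntactic side of autonomous categories enriched over generalised metric spaces. \emph{Log. Methods Comput. Sci.} 19(4), 2023.
\bibitem{Gandy} R.~O.~Gandy. On the axiom of extensionality, Part I. \emph{J. Symb. Log.} 21, 1956.
\bibitem{Girard} J.-Y.~Girard. Linear logic. \emph{Theor. Comput. Sci.} 50, 1987.
\bibitem{Henkin} L.~Henkin. Completeness in the theory of types. \emph{J. Symb. Log.} 15, 1950.
\bibitem{Lawvere} F.~W.~Lawvere. Metric spaces, generalized logic, and closed categories. \emph{Rend. Sem. Mat. Fis. Milano} 43, 1973.
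\bibitem{MPP16} R.~Mardare, P.~Panangaden, G.~Plotkin. Quantitative algebraic reasoning. \emph{LICS 2016}.
\bibitem{MPP18} R.~Mardare, P.~Panangaden, G.~Plotkin. Free complete Wasserstein algebras. \emph{Log. Methods Comput. Sci.} 14(3), 2018.
\bibitem{Maruyama} Y.~Maruyama. Higher-order fuzzy logics and their categorical semantics: higher-order linear completeness and Baaz translation via substructural tripos theory. \emph{FUZZ-IEEE 2021}.
\bibitem{MR} M.~Mio, C.~Riba. Compact quantitative equational theories as monad restrictions. \emph{MFPS 2026}. arXiv:2610.13201.
\bibitem{NS} R.~Neves, B.~Salgado. Quantalic lambda-calculus and additive disjunction. arXiv:2608.06120, 2026.
\bibitem{Novak} V.~Nov\'ak. On fuzzy type theory. \emph{Fuzzy Sets Syst.} 149, 2005.
\bibitem{Pavelka} J.~Pavelka. On fuzzy logic I, II, III. \emph{Z. Math. Logik Grundlag. Math.} 25, 1979.
\bibitem{Stone} M.~H.~Stone. Postulates for the barycentric calculus. \emph{Ann. Mat. Pura Appl.} 29, 1949.
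\bibitem{Villani} C.~Villani. \emph{Topics in Optimal Transportation}. AMS, 2003.
\end{thebibliography}

\appendix
\section{Omitted proofs of Section~\ref{sec:statements}}\label{app:sound}

We check that the soundness argument of~\cite{BM} goes through in $\PA$ for the repaired system and for the three new axioms. The scalar axioms preserve all side conditions on scalars.

\subparagraph*{Types.}
Products, sums, tensors and Lipschitz function spaces of complete spaces are complete, with limits computed componentwise.

For $\Proc_{c,G}$, let $FX$ be the $(1,c)$-tensor of $\den G$ with the finitely supported measures on $X$. The functor $F$ preserves isometric embeddings. A closed term of type $G$ gives an embedding $1\to F1$, and hence a chain $1\to F1\to F^21\to\cdots$. Its union $U$ consists of finite labelled trees, so it is definable in $\PA$, and $U\cong FU$. Let $\den\Proc$ be the completion of $U$. The isometry extends to $\den\Proc\cong\den{G\otimes_{1,c}\D\Proc}$. Since $c<1$, Banach's theorem gives a unique morphism into it from every coalgebra, as in~\cite{AR}. In the standard model, it is therefore the final coalgebra used in~\cite{BM}.

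Each IB type satisfies
\begin{equation}\label{eq:IB}
d(x\oplus_py,\,x'\oplus_py')\le p\,d(x,x')+(1-p)\,d(y,y').
\end{equation}
This is clear for $\Prop$. For $\D A$ it follows by mixing couplings, and for function types it holds pointwise. For tensors it holds because the two scalars sum to at most $1$, so no truncation occurs.

\subparagraph*{Terms.}
For $\Gamma=(x_i:^{r_i}A_i)_i$ and environments $\gamma,\gamma'$, put $d_\Gamma=\sum_ir_id(\gamma_i,\gamma'_i)\in[0,\infty]$. Then $d_{\Gamma+\Gamma'}=d_\Gamma+d_{\Gamma'}$ and $d_{r\Gamma}=rd_\Gamma$. By induction on typing, $\den t$ is well defined and $d(\den t\gamma,\den t\gamma')\le d_\Gamma$. Only the following cases need more than the definitions, the triangle inequality and~\eqref{eq:IB}.
\begin{itemize}
\item For $\kw{case}$ and tensor elimination, the bound is trivial if the scrutinees are at distance $1$. Otherwise their distance is computed from their components without truncation.
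\item For $\kw{rec}$, the bound is trivial unless the numerical arguments agree and $d_{\Gamma'}=0$. In that case both sides iterate the same non-expansive maps.
\item For $\kw{let}$, form the convex combination $\sum_x\mu(x)\den t(\gamma,x)$ when $\mu$ has finite support. Applying~\eqref{eq:IB} along a coupling of $\mu$ and $\mu'$ gives the bound $d_\Gamma+rd(\mu,\mu')$. Since $r<\infty$, the map extends uniquely to the completion.
\item For $\kw{fix}$, the distance $z$ between the two fixed points satisfies $z\le(1-p)d_\Gamma+pz$.
\end{itemize}
The denotation depends only on the annotated term, because fixed points and continuous extensions are unique. The equations for $\kw{let}$ hold on finitely supported measures, and hence everywhere. The other equations hold by definition.

\subparagraph*{Judgements.}
By induction on derivations, $\PA$ proves $\Val(J)$ for each derivable $J$. The propositional and scalar rules are elementary inequalities for the operations~\eqref{eq:connectives}. In particular, \rn{g-rec} says that $(1-p)y+px\ge x$ implies $y\ge x$. The quantifier rules hold because scaling preserves suprema, and preserves infima when $r<\infty$. Rule \rn{eq-i} follows from the soundness of $\equiv$, and \rn{eq-e} is the Lipschitz bound for $\varphi$. The rules \rn{ind$_+$}, \rn{ind$_\otimes$} and \rn{ind$_\nat$} are case analysis and induction. In \rn{ind$_\D$}, the base case and the premise for $p=\half$ give the conclusion for empirical measures. These are dense and $\den\varphi$ is continuous, so the conclusion holds for all measures.

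The axioms \rn{pext} and \rn{fext} restate the metrics on $\den\Prop$ and $\den{A\lol_rB}$. In \rn{uc}, we may assume that both hypotheses have value $0$, as otherwise one of them has value $1$. Then $\den\varphi(x,-)$ is Cauchy for each $x$. Let $f(x)$ be its limit, which is unique. We have $d(f(x),y)\le\den\varphi(x,y)$, and therefore
\[
d(f(x),f(x'))\le2\den\varphi(x,y)+2\den\varphi(x',y')+rd(x,x').
\]
Taking the infimum over $y$ and $y'$ shows that $f$ is $r$-Lipschitz. So $f$ witnesses the conclusion.\qed

\end{document}
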